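\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\Z/2\Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fdiag}[1]{\langle #1\rangle}
\newcommand{\mor}{\rightsquigarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Mixed Witt rings by Galois descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:} Garrel proved that the bilinear forms over a field and the
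$\pm1$-hermitian forms over a central simple algebra with involution of the first
kind make up a commutative graded ring, which is invariant under hermitian Morita
equivalence. He also obtained a $\Z$-graded analogue for involutions of either kind.

We give one short proof of both results. Over a separable closure, a hermitian module
becomes a hermitian space carrying a family of semilinear isometries. This passage
loses no information, and it turns the mixed product into the ordinary tensor product
over a commutative ring. The ring axioms and Morita invariance follow at once, without
the Goldman element or any coherence theorem for monoidal categories.

MSC classes: 11E81 (primary), 11E39, 16W10 (secondary).

\section*{Introduction}

\subsection*{From Witt groups to mixed Witt rings}

Let $(A,\sigma)$ be a central simple algebra with involution of the first kind over a
field $K$. The tensor product of two hermitian modules over $A$ is a hermitian module
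over $A\otimes_K A$. The involution trace form is a hermitian Morita equivalence from
that algebra to $K$ (Fr\"ohlich--McEvett \cite{FME}), so two hermitian forms can be
multiplied to give a bilinear form. Lewis \cite{Lew} studied a product of this sort
for quaternion algebras. Garrel \cite{Gar} proved in general that it makes
\[ \widetilde{GW}(A,\sigma)=GW_1(K)\oplus GW_{-1}(K)\oplus GW_1(A,\sigma)\oplus GW_{-1}(A,\sigma) \]
a commutative graded ring, functorial for hermitian Morita equivalences. He proved
the same for its quotient $\widetilde{W}(A,\sigma)$, and for $\Z$-graded versions
$\widehat{GW}(A,\sigma)$ and $\widehat{W}(A,\sigma)$ which also exist for unitary
involutions. These statements form Theorem \ref{thm_main} below.

The product is easy to define, but its properties are not apparent. Associativity,
for instance, equates a multiple $(h_1h_2)\otimes h_3$ of $h_3$ with a multiple
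$h_1\otimes(h_2h_3)$ of $h_1$. The proof in \cite{Gar} has three parts:
\begin{itemize}
  \item a theory of coherent inverses and coherent torsion in symmetric monoidal
  categories, which relies on a theorem of Laplaza \cite{Lap};
  \item a description of Morita automorphisms which, combined with the Goldman
  element, shows that the switch of $A\otimes_K A$ is Morita-trivial;
  \item a computation with reduced traces, showing that trace forms are compatible
  with arbitrary Morita equivalences.
\end{itemize}
Astier and Unger later extended the pairing to Azumaya algebras, and proved there
the case of associativity which involves three hermitian forms over $A$
\cite[Theorem 4.9]{AU}.

\subsection*{The idea of the proof}

When $A=\End_K(S)$ is split there is little to prove. The map $V\mapsto V\otimes_A S$
takes hermitian modules to bilinear spaces, and the trace form is $S\otimes S$, so the
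mixed product is just the tensor product of bilinear spaces.

In general $S$ exists only over a separable closure, where forms lose their
arithmetic. We keep that information by choosing, for each Galois automorphism, one
semilinear isometry of $S$ which commutes with $A$. Then $V\otimes_A S$ inherits these
isometries, and together with them it determines $V$. The argument of the split case
now applies unchanged, and replaces all three parts listed above. In particular,
Morita invariance amounts to making a different choice of $S$.

The tools are classical. The semilinear maps are those behind Brauer's factor sets,
and $V\mapsto V\otimes_A S$ is an elementary hermitian form of the correspondence
between modules over an Azumaya algebra and twisted sheaves on its gerbe (see
\cite{Gir}, \cite{Lie}). We need much less than that correspondence: no cocycle
condition, no continuity and no effectivity of descent. The identification of
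$S\otimes S$ with $\End(S)$ is the split case of \cite[5.1]{BOI}. The rings and the
theorem are Garrel's. Our contribution is the proof by these means, which we have not
found in the literature.

\subsection*{Content of the article}

Section \ref{sec_marked} proves three facts about $S$: it exists (Lemma
\ref{lem_exist}), it detects isometries (Proposition \ref{prop_descent}), and it
factors the trace form (Lemma \ref{lem_trace}). Section \ref{sec_ring} defines the
product and deduces the theorem. It ends by recovering the coherence statements of
\cite{Gar}, which the proof of the theorem does not use.

\subsection*{Preliminaries and conventions}

Throughout, $K$ is a field of characteristic different from $2$, and $\iota$ is an
automorphism of $K$ with $\iota^2=\Id$ and fixed field $k$. An algebra with involution
$(A,\sigma)$ is a central simple $K$-algebra with an involution extending $\iota$. We
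put $t(\sigma)=-1$ if $\sigma$ is symplectic, and $t(\sigma)=1$ otherwise. Involutions
and forms are often left out of the notation, and an unadorned $\otimes$ is over $K$.

A \emph{hermitian module} of sign $\eps=\pm1$ over a ring with involution $(A,\sigma)$
is a finitely generated projective right module $V$ with a regular biadditive form
$h:V\times V\to A$ such that
\[ h(va,wa')=\sigma(a)h(v,w)a',\qquad h(w,v)=\eps\,\sigma(h(v,w)). \]
Over an algebra with involution, its \emph{type} is $\eps\,t(\sigma)$. As in
\cite{Gar}, $GW_\eps(A)$ is the Grothendieck group of the hermitian modules of
\emph{type} $\eps$. The group $W_\eps(A)$ is its quotient by the hyperbolic modules,
that is, by the direct sums of two totally isotropic submodules.

An \emph{equivalence} $P:(B,\tau)\mor(A,\sigma)$ is a $B$-$A$-bimodule with a
hermitian form $g$ over $A$, such that $B=\End_A(P)$ as $K$-algebras and
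$g(cp,q)=g(p,\tau(c)q)$ for $c\in B$. If $(V,h)$ is a hermitian module over $B$, then
$V\otimes_B P$ is a hermitian module over $A$ for the form
\begin{equation}\label{eq_comp}
  (v\otimes p,\,w\otimes q)\longmapsto g(p,h(v,w)q).
\end{equation}
We use the following standard facts (\cite[I.8, I.9]{Knu}; the first holds over any
commutative base ring with involution).
\begin{itemize}
  \item The operation (\ref{eq_comp}) multiplies signs, is associative, and commutes
  with orthogonal sums and tensor products through the obvious maps.
  \item Equivalences are stable under (\ref{eq_comp}) and under tensor products. Up to
  isomorphism each has an inverse, the identity of $A$ being $A$ with the form
  $\fdiag{1}:(a,a')\mapsto\sigma(a)a'$.
\end{itemize}
When $\iota=\Id$, an equivalence necessarily has sign $t(\sigma)t(\tau)$, and
$t(\sigma\otimes\tau)=t(\sigma)t(\tau)$ (\cite[4.2, 2.23]{BOI}). When $\iota\neq\Id$,
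we follow \cite{Gar} in considering equivalences of sign $1$. Thus equivalences
preserve types, and tensor products multiply them.

We write $X^\iota$ for an algebra or module $X$ with scalars acting through $\iota$.
A form with values in $A$ is kept as a form with values in $A^\iota$, and a
scalar-valued form $b$ is replaced by $\iota\circ b$. Finally, $T_\sigma$ is the space
$A$ with the left action of $A\otimes A^\iota$ and the form given by
\[ (a\otimes a')\cdot c=ac\,\sigma(a'),\qquad (c,c')\longmapsto\Trd_A(\sigma(c)c'). \]
It is an equivalence $A\otimes A^\iota\mor K$ of sign $1$ (\cite[11.1]{BOI}).

\section{Marked spaces and descent}\label{sec_marked}

Fix a separable closure $k_s$ of $k$, and set $G=\Gal(k_s/k)$ and $L=K\otimes_k k_s$.
Either $L=k_s$ and $\iota=\Id$, or $L\simeq k_s\times k_s$ and $\iota$ exchanges the
factors. In both cases the fixed ring of $\iota$ is $k_s$. For a $K$-vector space $X$,
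the group $G$ acts on $X_L=X\otimes_K L=X\otimes_k k_s$ through $k_s$, and its fixed
points are $X$.

\subsection{Splittings}

\begin{defi}
  A \emph{marked space} is a hermitian module $(E,b)$ over $(L,\iota)$ together with,
  for each $\gamma\in G$, a $\gamma$-semilinear bijection $u_\gamma:E\to E$ (a
  \emph{mark}) such that $b(u_\gamma x,u_\gamma y)=\gamma(b(x,y))$. An isomorphism of
  marked spaces is an isometry which commutes with the marks.
\end{defi}

No relation among the $u_\gamma$ is required. The tensor product $E\otimes_L E'$ of
two marked spaces is marked by the $u_\gamma\otimes u'_\gamma$. This operation is
associative and commutative through the usual maps, and its unit is $L$ with the form
$\fdiag{1}$ and the marks $\gamma$.

\begin{defi}
  A \emph{splitting} of $(A,\sigma)$ is a marked space $(S,b)$ with an identification
  of $L$-algebras $A_L=\End_L(S)$ such that, for all $a\in A_L$ and $\gamma\in G$,
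  \[ b(ax,y)=b(x,\sigma(a)y),\qquad u_\gamma\,a\,u_\gamma^{-1}=\gamma(a). \]
\end{defi}

The last condition just says that the marks commute with $A$. The $L$-module $S$ is
necessarily free of rank $\deg A$. Clearly $L$ is a splitting of $K$. If $S$ and $S'$
are splittings of $A$ and $A'$, then $S\otimes_L S'$ is a splitting of $A\otimes A'$,
and $S^\iota$, with the same marks as $S$, is a splitting of $A^\iota$.

\begin{lem}\label{lem_exist}
  Every algebra with involution has a splitting.
\end{lem}

\begin{proof}
  Identify $A_L$ with $M_d(L)$, put $S=L^d$, and write $*$ for the $\iota$-conjugate
  transpose. The Skolem--Noether theorem, applied to each factor of $L$, gives
  $\sigma(a)=J^{-1}a^*J$ for an invertible $J$. Since $\sigma^2=\Id$, we have $J^*=eJ$
  with $e\in L$ and $e\,\iota(e)=1$. If $L=k_s$ then $e=\pm1$. Otherwise
  $e=(c,c^{-1})$, and replacing $J$ by $(c,1)J$ makes $e=1$. Take $b(x,y)=x^*Jy$.

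  Let $\gamma\in G$. Its action on $A_L$ and its entrywise action on $M_d(L)$ differ
  by an inner automorphism, again by Skolem--Noether. So there is a
  $\gamma$-semilinear bijection $u$ of $S$ with $uau^{-1}=\gamma(a)$ for all
  $a\in A_L$. As $\gamma$ commutes with $\sigma$, the regular form
  $b'(x,y)=\gamma^{-1}(b(ux,uy))$ also has adjoint involution $\sigma$. Hence
  $b'=\lambda b$ with $\lambda\in L^\times$. Both forms have sign $e$, so
  $\lambda\in k_s^\times$, and $\lambda=\mu^2$ for some $\mu\in k_s^\times$. Take
  $u_\gamma(x)=u(\mu^{-1}x)$.
\end{proof}

\subsection{Descent of isometries}

Let $S$ be a splitting of $A$. To a hermitian module $(V,h)$ over $A$ we attach the
marked space
\[ \Phi_S(V)=V\otimes_A S=V_L\otimes_{A_L}S, \]
with the form (\ref{eq_comp}). Its marks are $\Id\otimes u_\gamma$ in the first
description, and therefore $\gamma\otimes u_\gamma$ in the second. Because $A_L$ is a
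matrix ring over $L$ and $S$ is its module of columns,
\begin{equation}\label{eq_matrix}
  M\mapsto M\otimes_{A_L}S \text{ is a fully faithful functor from $A_L$-modules to $L$-modules.}
\end{equation}

\begin{prop}\label{prop_descent}
  Any isomorphism of marked spaces $\varphi:\Phi_S(V)\to\Phi_S(V')$ is induced by an
  isometry $\psi:V\to V'$. If $V$ and $V'$ are $B$-$A$-bimodules and $\varphi$ is
  $B$-linear, then so is $\psi$.
\end{prop}

\begin{proof}
  By (\ref{eq_matrix}), $\varphi=\psi\otimes\Id$ for a unique $A_L$-linear map
  $\psi:V_L\to V'_L$, which is bijective. Since $\varphi$ commutes with the marks, we
  also have $\varphi=\gamma\psi\gamma^{-1}\otimes\Id$ for each $\gamma\in G$. By
  uniqueness $\psi$ commutes with $G$, so it restricts to a bijection $V\to V'$ on
  fixed points. As $\varphi$ is an isometry,
  \[ b(x,h'(\psi v,\psi w)y)=b(x,h(v,w)y)\qquad(v,w\in V,\ x,y\in S). \]
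  The form $b$ is regular and $A$ acts faithfully on $S$, so
  $h'(\psi v,\psi w)=h(v,w)$. The assertion on $B$ follows from the faithfulness in
  (\ref{eq_matrix}).
\end{proof}

\subsection{The trace form}

\begin{lem}\label{lem_trace}
  For any splitting $S$ of $(A,\sigma)$, there is an $(A\otimes A^\iota)$-linear
  isomorphism of marked spaces $S\otimes_L S^\iota\simeq T_\sigma\otimes_K L$.
\end{lem}

\begin{proof}
  The right-hand side is $A_L=\End_L(S)$, with the form $\tr(\sigma(c)c')$ and the
  marks $\gamma$. Send $x\otimes y$ to the endomorphism
  $\theta_{x,y}:z\mapsto x\,b(y,z)$. This is an $L$-linear bijection because $b$ is
  regular. If $e$ is the sign of $b$, the definitions give
  \[ a\,\theta_{x,y}\,\sigma(a')=\theta_{ax,a'y},\qquad
     u_\gamma\,\theta_{x,y}\,u_\gamma^{-1}=\theta_{u_\gamma x,u_\gamma y},\qquad
     \sigma(\theta_{x,y})=e\,\theta_{y,x}. \]
  The first two identities show that the actions and the marks correspond. The third
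  shows that the forms do:
  \[ \tr\big(\sigma(\theta_{x,y})\theta_{x',y'}\big)
     =e\,b(x,x')\,b(y',y)=b(x,x')\,\iota(b(y,y')). \qedhere \]
\end{proof}

\section{The mixed Witt ring}\label{sec_ring}

We treat both gradings together. Let $D$ be either $\Z$ or $\Zd$, the second choice
being allowed only when $\iota=\Id$. The elements of $\Zd$ are represented by $0$
and $1$.

\subsection{The product}

If $X$ is an algebra, an equivalence or a splitting, we put $X_n=X^{\otimes n}$ for
$n\geqslant0$ and $X_n=(X^\iota)^{\otimes(-n)}$ for $n<0$. For splittings these powers
are taken over $L$, so that $S_n$ is a splitting of $A_n$. A hermitian module over
$A_n$ is said to have \emph{degree} $n$.

Given $m,n\in D$, choose a permutation of the tensor factors which identifies
\begin{equation}\label{eq_perm}
  A_m\otimes A_n\simeq(A\otimes A^\iota)^{\otimes r}\otimes A_{m+n}.
\end{equation}
Here $r=\min(|m|,|n|)$ if $m$ and $n$ have opposite signs, $r=1$ if $D=\Zd$ and
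$m=n=1$, and $r=0$ otherwise. Through (\ref{eq_perm}) we get an equivalence
\[ C_{m,n}=T_\sigma^{\otimes r}\otimes A_{m+n}:\ A_m\otimes A_n\mor A_{m+n}. \]

\begin{defi}
  The \emph{mixed product} of hermitian modules $V$ and $V'$ of degrees $m$ and $n$ is
  the hermitian module of degree $m+n$
  \[ V\cdot V'=(V\otimes V')\otimes_{A_m\otimes A_n}C_{m,n}. \]
  For an equivalence $P:B\mor A$ and a hermitian module $V$ over $B_n$, we put
  $P_*V=V\otimes_{B_n}P_n$. We also set
  \[ GW_D(A)=\bigoplus_{n\in D,\ \eps=\pm1}GW_\eps(A_n),\qquad
     W_D(A)=\bigoplus_{n\in D,\ \eps=\pm1}W_\eps(A_n). \]
\end{defi}

\begin{ex}
  For $D=\Zd$ the groups $GW_D(A)$ and $W_D(A)$ are $\widetilde{GW}(A,\sigma)$ and
  $\widetilde{W}(A,\sigma)$. For $D=\Z$, their parts of type $\eps=1$ are
  $\widehat{GW}(A,\sigma)$ and $\widehat{W}(A,\sigma)$. In each case the product is
  that of \cite{Gar}: tensor the modules, then cancel pairs of factors with
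  $T_\sigma$.
\end{ex}

\subsection{Ring structure and Morita invariance}

\begin{thm}[Garrel]\label{thm_main}
  Let $(A,\sigma)$ be an algebra with involution over $(K,\iota)$.
  \begin{enumerate}
    \item The mixed product is independent of the permutations chosen in
    (\ref{eq_perm}). It makes $GW_D(A)$ and $W_D(A)$ into associative and commutative
    unital rings, graded by $D\times\{\pm1\}$, in which degree $0$ acts by the usual
    tensor product.
    \item For each equivalence $P:B\mor A$, the map $P_*$ induces graded ring
    isomorphisms $GW_D(B)\to GW_D(A)$ and $W_D(B)\to W_D(A)$. They are the identity in
    degree $0$, and they are functorial in $P$.
  \end{enumerate}
  In particular $\widehat{GW}$ and $\widehat{W}$, and for $\iota=\Id$ also
  $\widetilde{GW}$ and $\widetilde{W}$, are functors from algebras with involution and
  their equivalences to commutative graded algebras over $GW_1(K,\iota)$ and
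  $W_1(K,\iota)$ respectively.
\end{thm}

\begin{proof}
  Let $S$ be any splitting of $A$. For $V$ of degree $n$, abbreviate $\Phi_{S_n}(V)$
  to $\Phi_S(V)$. By Lemma \ref{lem_trace},
  \[ C_{m,n}\otimes_{A_{m+n}}S_{m+n}
     \simeq(S\otimes_L S^\iota)^{\otimes r}\otimes_L S_{m+n}
     \simeq S_m\otimes_L S_n, \]
  where the last map undoes the permutation (\ref{eq_perm}). These are
  $(A_m\otimes A_n)$-linear isomorphisms of marked spaces. Tensoring with
  $V\otimes V'$ over $A_m\otimes A_n$ gives
  \begin{equation}\label{eq_key}
    \Phi_S(V\cdot V')\simeq\Phi_S(V)\otimes_L\Phi_S(V').
  \end{equation}

  (1) By Proposition \ref{prop_descent}, two modules of the same degree are isometric
  as soon as their images under $\Phi_S$ are isomorphic. The right-hand side of
  (\ref{eq_key}) involves no choice of permutation, and $\otimes_L$ is associative and
  commutative. Hence $V\cdot V'$ is independent of that choice, and
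  \[ V\cdot V'\simeq V'\cdot V,\qquad (V\cdot V')\cdot V''\simeq V\cdot(V'\cdot V''). \]
  If $V$ has degree $0$, the identity permutation gives $V\cdot V'=V\otimes V'$, so
  $\fdiag{1}$ is a unit. The product multiplies types and distributes over orthogonal
  sums, so it extends to a graded ring structure on $GW_D(A)$. A decomposition of $V$
  into two totally isotropic submodules induces one of $V\cdot V'$. Thus the
  hyperbolic modules span an ideal, and the quotient $W_D(A)$ is a graded ring too.

  (2) The marked space $S'=P\otimes_A S$ is a splitting of $B$. Indeed
  $B_L=\End_{A_L}(P_L)=\End_L(S')$ by (\ref{eq_matrix}), the adjoint involution is
  $\tau$ by (\ref{eq_comp}), and the marks $\Id\otimes u_\gamma$ commute with $B$.
  Since $S'_n\simeq P_n\otimes_{A_n}S_n$, we have $\Phi_S(P_*V)\simeq\Phi_{S'}(V)$.
  Applying (\ref{eq_key}) first to $S'$ and then to $S$, we obtain
  \[ \Phi_S\big(P_*(V\cdot V')\big)\simeq\Phi_{S'}(V)\otimes_L\Phi_{S'}(V')
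     \simeq\Phi_S(P_*V\cdot P_*V'). \]
  So $P_*(V\cdot V')\simeq P_*V\cdot P_*V'$ by Proposition \ref{prop_descent}.

  The map $P_*$ preserves sums, types and hyperbolic modules, and it is the identity
  in degree $0$ because $P_0=K$. It therefore induces graded ring morphisms. The
  identity equivalence induces the identity, and $(Q\otimes_B P)_*=P_*Q_*$ because
  $(Q\otimes_B P)_n\simeq Q_n\otimes_{B_n}P_n$. As equivalences are invertible, $P_*$
  is bijective.
\end{proof}

\subsection{Strong symmetry and coherent $2$-torsion}

Garrel derives the theorem from properties of the monoidal groupoid
$\mathbf{Br}_h(K,\iota)$, whose morphisms are the isomorphism classes of equivalences.
These properties also follow from Section \ref{sec_marked}.

\begin{coro}
  There are isomorphisms of equivalences:
  \begin{enumerate}
    \item[(a)] between the identity of $A\otimes A$ and the same hermitian module with
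    its left action twisted by the switch $a\otimes a'\mapsto a'\otimes a$;
    \item[(b)] $T_\sigma\otimes A\simeq A\otimes T_\sigma$, from $A^{\otimes3}$ to
    $A$, when $\iota=\Id$;
    \item[(c)] $(P\otimes P^\iota)\otimes_{A\otimes A^\iota}T_\sigma\simeq T_\tau$,
    for any $P:(B,\tau)\mor(A,\sigma)$;
    \item[(d)] $T_{\sigma\otimes\tau}\simeq T_\sigma\otimes T_\tau$, after exchanging
    the two middle factors of the source.
  \end{enumerate}
\end{coro}

\begin{proof}
  By Proposition \ref{prop_descent}, we may compare the two sides after tensoring with
  a splitting of their common target, keeping track of the left actions. In (a) we get
  $S\otimes_L S$ with its two actions, which $x\otimes y\mapsto y\otimes x$
  intertwines. By Lemma \ref{lem_trace}, both sides of (b) give $S^{\otimes3}$, and
  both sides of (c) give $S'\otimes_L(S')^\iota$ with $S'=P\otimes_A S$. Finally (d)
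  is the formula $\Trd_{A\otimes B}=\Trd_A\otimes\Trd_B$.
\end{proof}

In the terminology of \cite{Gar}, (a) says that $\mathbf{Br}_h(K,\iota)$ is strongly
symmetric. By (c), $P^\iota$ is the equivalence which the trace forms associate to $P$
on inverse objects, so our $P_*$ agrees with that of \cite{Gar} in negative degrees as
well. For $\iota=\Id$, (a) and (b) say that $0\mapsto K$, $1\mapsto A$ and $T_\sigma$
define a symmetric monoidal functor on the discrete category $\Zd$. By (c) and (d) it
depends functorially and monoidally on $A$, which is the coherent $2$-torsion structure
of \cite{Gar}.

\end{document}
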